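# Optimal Simplicial Models for Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk and Pronk associated to an orbifold a simplicial set with the same cohomology for all local systems. We determine, up to a polynomial factor, how small such a model can be. For a compact orbifold with nontrivial isotropy, let $q$ be the largest prime power dividing the order of an isotropy group. We construct a model with $O(k^a(q-1)^k)$ nondegenerate $k$-simplices, and prove that every model has at least $c(q-1)^k$ for large $k$. The teardrop orbifold illustrates both bounds.

## Introduction.

The cohomology of an orbifold $\mathcal M$ with local coefficients is that of its classifying space $B\mathcal M$. Moerdijk and Pronk [MP] made it accessible to calculation by building a simplicial set of this homotopy type from a triangulation and the isotropy groups. Their construction was later implemented on a computer [BG]. When there is nontrivial isotropy, such a model has nondegenerate simplices in arbitrarily high degrees, and their number governs the cost of a calculation.

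Suppose $t$ top-dimensional simplices meet at a vertex with isotropy of order $g$. The model of [MP] then has at least $(tg-1)^k$ nondegenerate $k$-simplices. The smallest general construction known to us, the nerve of Haefliger's complex of groups [Ha], contains the bar construction of each isotropy group, and so has at least $(g-1)^k$.

In this paper we find the best possible base of the exponential. Let $q$ be the largest prime power dividing the order of an isotropy group of $\mathcal M$.

**Theorem** *Let $\mathcal M$ be a compact orbifold with nontrivial isotropy. There is a simplicial set $S\simeq B\mathcal M$ with $O(k^a(q-1)^k)$ nondegenerate $k$-simplices, for some $a$. In particular, $H^*(\mathcal M,\mathcal A)\cong H^*(S,A)$, naturally in the local system $\mathcal A$. Conversely, every simplicial set of finite type which is homology equivalent to $B\mathcal M$ has at least $c(q-1)^k$ nondegenerate $k$-simplices, for some $c>0$ and all large $k$.*

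For the $n$-th symmetric power of a closed manifold, for instance, $g=n!$ is replaced by $q\le 2^{n-1}$. The polynomial factor is unavoidable, and its degree cannot be bounded in terms of $q$. We do not determine the best degree for each $\mathcal M$. Our model also depends on finitely many choices of representatives of homotopy classes, so it is less explicit than that of [MP].

The closest lower bounds we know are those of Avvakumov and Karasev [AK]. They show, among other things, that a regular simplicial set with mod 2 cup length $n$ has at least $2^n$ simplices. Our bound allows arbitrary simplicial sets, and rests on a form of the Sullivan conjecture. A different measure of size for $BG$, the number of objects in a finite approximating category, is studied in [CC].

Section 1 contains preliminaries, and the model is constructed in Section 2. In Section 3 we treat the teardrop and show that the polynomial factor is needed. The lower bound is proved in Section 4.

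## 1. Preliminaries.

### 1.1. Basic definitions.

Orbifolds are as in [MP], so the local groups act effectively. We do not distinguish in notation between a simplicial set and its realization.

Write $f_k(X)$ for the number of nondegenerate $k$-simplices of $X$. We call $X$ *of finite type* if each $f_k(X)$ is finite, and *finite* if their sum is. A *model* of a space is a simplicial set of finite type with the same weak homotopy type. We say that $X$ has *growth $\le\lambda$* if $\#X_m=O(m^a\lambda^m)$ for some $a$, where degenerate simplices are counted too.

Finite simplicial sets have growth $\le1$. If $X$ and $Y$ have growth $\le\lambda$, then so does their join, since
$$(X*Y)_m=X_m\sqcup Y_m\sqcup\coprod_{i+j=m-1}X_i\times Y_j .$$

**Lemma 1.1.1** *If $X$ has growth $\le q$, with $q\ge2$, then $f_k(X)=O(k^a(q-1)^k)$ for some $a$.*

**Proof.** We have $\#X_m=\sum_j\binom mj f_j(X)$. The largest term of $q^m=\sum_j\binom mj(q-1)^j$ occurs at $j=\lfloor (m+1)(q-1)/q\rfloor$. Given $k$, this index equals $k$ for some $m\le2k$. For that $m$,
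$$f_k(X)\le \#X_m\Big/\binom mk\le (m+1)\,\#X_m\,q^{-m}(q-1)^k.\qquad\square$$

For a set $\Omega$ with $\omega\ge1$ elements, $E\Omega$ denotes the contractible simplicial set with $(E\Omega)_k=\Omega^{k+1}$. Thus $f_k(E\Omega)=\omega(\omega-1)^k$. Every free $G$-simplicial set maps equivariantly to $EG$, by any equivariant labelling of its vertices.

### 1.2. The category of an orbifold.

The classifying space comes with a projection $\pi\colon B\mathcal M\to M$ to the underlying space. For a chart $(\tilde V,H)$ over $V$, one has $\pi^{-1}(V)\simeq EH\times_H\tilde V$ (see [ALR, Chapter 1]). A locally constant sheaf $\mathcal A$ on $\mathcal M$ determines a local system on $B\mathcal M$ with naturally isomorphic cohomology [Mo]. It therefore determines such a local system $A$ on any model.

By an *EI-category* we mean a finite category in which all endomorphisms are invertible and distinct objects are not isomorphic. We write $G_c=\mathrm{Aut}(c)$, and $c<c'$ if $c\ne c'$ and there is an arrow $c\to c'$. The following is essentially due to Haefliger [Ha].

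**Lemma 1.2.1** *If $\mathcal M$ is compact, then $B\mathcal M$ is weakly equivalent to the nerve $N\mathcal C$ of an EI-category whose groups $G_c$ are isotropy groups of $\mathcal M$.*

**Proof.** The open stars of a good triangulation form a finite cover of $M$, closed under nonempty intersections. Each star has a contractible chart whose group is an isotropy group [MP, Lemma 1.2.4 and Corollary 1.2.5]. So $B\mathcal M$ is the homotopy colimit of the aspherical spaces $\pi^{-1}(V)$ over the poset of stars [DI]. Replace each of these spaces by the nerve of its fundamental groupoid. By Thomason's theorem [Th], the homotopy colimit is the nerve of the Grothendieck construction. Take $\mathcal C$ to be a skeleton of that category. $\square$

### 1.3. Retractive simplicial sets.

Fix a subring $R\subseteq\mathbb Q$. A simplicial set $Y$ is *retractive over* $Z$ if it contains $Z$ and is equipped with a retraction onto $Z$. Maps are to respect both. Put
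$$h_*(Y)=H_*(Y,Z;R),\qquad \|Y\|_m=\#Y_m-\#Z_m .$$

If $Y'$ is retractive over $Z'$, form $Y\wedge Y'$ from $Y\times Y'$ by collapsing $Y\times Z'\cup Z\times Y'$ onto $Z\times Z'$. The Künneth formula holds for $h_*$, and $\|Y\wedge Y'\|_m=\|Y\|_m\|Y'\|_m$.

Taking $Z'$ to be a point gives the cone $Y\wedge\Delta^1$, the cylinder $Y\wedge\Delta^1_+$ and the suspension $Y\wedge S^1$, where $S^n=\Delta^n/\partial\Delta^n$. The *telescope* $T$ of a zigzag
$$T_0\leftarrow D_0\to T_1\leftarrow D_1\to\cdots$$
is the union of the double mapping cylinders formed with these cylinders. It contains only one copy of $Z$.

**Lemma 1.3.1** *Suppose that $h_*(T_j)$ is concentrated in degrees $m+j$ and $m+j+1$, and $h_*(D_j)$ in degree $m+j+1$. Suppose that in the latter degree $h(D_j)\to h(T_j)\oplus h(T_{j+1})$ is bijective. Then $h_*(T)$ is concentrated in degree $m$, and $h_m(T_0)\to h_m(T)$ is an isomorphism.*

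**Proof.** In the Mayer–Vietoris sequence, $\bigoplus h_*(D_j)\to\bigoplus h_*(T_j)$ is injective with cokernel $h_m(T_0)$. $\square$

**Lemma 1.3.2** *Let a finite group $W$ act freely on $Z$, let $v$ be a vertex of $Z$, and let $Y$ be a finite retractive $W$-simplicial set over $Z$. Let $\mathbb S$ be a finite pointed simplicial set whose realization is a $j$-sphere, $j\ge2$. Each element of $\pi_j(Y,Z,v)$ is represented by a pointed simplicial map from $\mathbb S$ to the fibre over $v$ of some finite retractive $W$-simplicial set $Y'\supseteq Y$, where $Y\to Y'$ is a weak equivalence.*

**Proof.** By filling orbits of horns, factor the retraction as an anodyne extension $Y\to\hat Y$ followed by a Kan fibration. The fibration has a section, so $\pi_j$ of its fibre is $\pi_j(Y,Z,v)$. The fibre is a Kan complex, so the given element is represented by a simplicial map on $\mathbb S$. This map involves only finitely many of the horn fillers. $\square$

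We refer to the passage from $Y$ to $Y'$ as *enlarging* $Y$.

## 2. Small simplicial sets for orbifolds.

### 2.1. The simplicial set.

Let $\mathcal C$ be an EI-category, and suppose given a free $G_c$-simplicial set $X_c$ for each object $c$. We define a simplicial set $S(\mathcal C,X)$. A $k$-simplex is represented by a string
$$x_0\xrightarrow{h_1}x_1\longrightarrow\cdots\xrightarrow{h_j}x_j .$$
Here $c_0<\dots<c_j$ are objects, $h_i\colon c_{i-1}\to c_i$ are arrows, and $x_i$ is a simplex of $X_{c_i}$. The blocks $x_i$ have $k+1$ vertices altogether. Strings are identified under the action of $\prod G_{c_i}$ given by $x_i\mapsto g_ix_i$ and $h_i\mapsto g_ih_ig_{i-1}^{-1}$.

Faces and degeneracies delete or repeat a vertex within its block. When a block disappears, the two adjacent arrows are composed. If the block is at an end, the adjacent arrow is dropped.

For $X_c=EG_c$ this gives $N\mathcal C$. Hence a choice of equivariant maps $X_c\to EG_c$ defines a map $S(\mathcal C,X)\to N\mathcal C$.

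**Lemma 2.1.1**

1. *If all $X_c$ have growth $\le\lambda$, then so does $S(\mathcal C,X)$.*
2. *If all $X_c$ are contractible, then $S(\mathcal C,X)\to N\mathcal C$ is a weak equivalence.*
3. *If all $X_c$ are $R$-acyclic, then the pullback of this map to any covering of $N\mathcal C$ is an $R$-homology equivalence.*

**Proof.** There are finitely many strings of arrows $h_i$, and polynomially many ways to divide $k+1$ vertices into boundedly many blocks. This gives (1).

The realization is built, by induction on $j$, by attaching $\Delta^j\times\Phi$ along $\partial\Delta^j\times\Phi$ for each chain $c_0<\dots<c_j$, where
$$\Phi=\Big(\prod_i\mathrm{Hom}(c_{i-1},c_i)\times\prod_iX_{c_i}\Big)\Big/\prod_iG_{c_i}.$$
For a covering, the product of Hom-sets is replaced by another $\prod G_{c_i}$-set. The group acts freely on both sides of $\prod X_{c_i}\to\prod EG_{c_i}$. So if this map is a weak equivalence, or an $R$-homology equivalence, then so is the induced map on $\Phi$. Statements (2) and (3) follow by induction on $j$. $\square$

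It remains to find small blocks.

**Proposition 2.1.2** *Let $G\neq1$ be a finite group, and let $q$ be the largest order of a Sylow subgroup. There is a contractible free $G$-simplicial set $X_G$ of growth $\le q$.*

We postpone the construction of $X_G$ in order to give the precise form of the main result.

**Theorem 2.1.3** *Let $\mathcal M$ be a compact orbifold with nontrivial isotropy. Let $q$, a power of the prime $p$, be the largest prime power dividing the order of an isotropy group.*

1. *$B\mathcal M$ has a model $S$ with $f_k(S)=O(k^a(q-1)^k)$ for some $a$. For every locally constant sheaf $\mathcal A$ there is a natural isomorphism $H^*(\mathcal M,\mathcal A)\cong H^*(S,A)$.*
2. *Let $X$ be a simplicial set of finite type, connected to $B\mathcal M$ by a zigzag of mod $p$ homology equivalences. Then $f_k(X)\ge c(q-1)^k$ for some $c>0$ and all large $k$.*

For (1), take $\mathcal C$ from Lemma 1.2.1 and put $S=S(\mathcal C,X)$, where $X_c=X_{G_c}$, or a point if $G_c=1$. The assertions then follow from Lemmas 2.1.1 and 1.1.1. Part (2) is proved in Section 4.4.

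### 2.2. Killing a projective module.

A projective module can be killed by attaching cells along two complementary idempotents in turn. This is the Eilenberg swindle, as it appears in Wall's finiteness theory [Wa]. Taking the product of the result with $E\Omega$ would double the growth of $E\Omega$. We avoid this loss by performing the swindle over each simplex of $E\Omega$ separately.

**Proposition 2.2.1** *Let $G\to W$ be a homomorphism of finite groups whose kernel acts freely on a finite nonempty $G$-set $\Omega$. Let $F$ be an $(n-1)$-connected free $W$-simplicial set of finite type, $n\ge3$. Suppose that $H_i(F;R)=0$ for $i>n$, and that $Q=H_n(F;R)$ is a projective $RW$-module. If $\lambda\ge\max(2,\#\Omega)$ and $F\times E\Omega$ has growth $\le\lambda$, then there is an $R$-acyclic free $G$-simplicial set of growth $\le\lambda$.*

**Proof.** All constructions below are equivariant.

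*Step 1: finite data.* Let $L$ be the 2-skeleton of $F$. It is finite and simply connected. Choose a vertex $v$, and $r$ elements of $\pi_n(F,v)$ generating $Q$. Let $\Sigma_0$ be obtained from $L$ by attaching $r$ copies of $S^n$ at each vertex of the orbit of $v$. It is retractive over $L$, and $h_*(\Sigma_0)$ is $V=(RW)^r$ in degree $n$.

After filling finitely many orbits of horns in $F$, which preserves the hypotheses, the chosen elements define a simplicial map $\Sigma_0\to F$ extending the inclusion of $L$. It induces a surjection $V\to Q$. Write $V=Q\oplus Q'$, where $Q'$ is the kernel.

Let $e_0$ and $e_1$ be the projections onto $Q$ and $Q'$, multiplied by an integer invertible in $R$ so that both preserve $(\mathbb ZW)^r$. Read their indices modulo 2. Then $\ker e_i=\operatorname{im}e_{i+1}$, and
$$(e_i,\mathrm{pr})\colon V\longrightarrow\operatorname{im}e_i\oplus\operatorname{coker}e_i\quad\text{is bijective.}\tag{1}$$

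By the Hurewicz theorem, $\pi_n(\Sigma_0,L)=(\mathbb ZW)^r$. So Lemma 1.3.2 realizes both $e_i$ as retractive maps $\Sigma_0\to\Sigma$, for an enlargement $\Sigma$ of $\Sigma_0$. Let $J_i$ be the mapping cone of $e_i$. Its only homology groups are
$$h_n(J_i)=\operatorname{coker}e_i,\qquad h_{n+1}(J_i)=\operatorname{im}e_{i+1}.$$

The triple $(J_i,\Sigma,L)$ gives an exact sequence
$$\pi_{n+1}(J_i,L)\longrightarrow(\mathbb ZW)^r\xrightarrow{e_i}(\mathbb ZW)^r .$$
Since $e_ie_{i+1}=0$, after enlarging $J_i$ there is a retractive map $g_i\colon\Sigma_0\wedge S^1\to J_i$ inducing $e_{i+1}$ on $h_{n+1}$.

*Step 2: pieces of $E=E\Omega$.* Write $E^k$ for the $k$-skeleton, with $E^{-1}=\emptyset$. Put
$$Y_k=E\cup_{E^{k-1}}E,\qquad \Gamma_k=E^k\cup_{E^{k-1}}E\ \subseteq\ Y_k .$$
Both are retractive over the second copy of $E$. Collapsing $\Gamma_k$ onto that copy turns $Y_k$ into $Y_{k+1}$.

Since $E$ is contractible, $h_*(Y_k)$ is a free $R$-module $\Pi_k$ in degree $k$, with $\Pi_0=R$. Likewise $h_*(\Gamma_k)$ is a free module $\Lambda_k$ in degree $k$. These fit into an exact sequence
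$$0\to\Pi_{k+1}\to\Lambda_k\to\Pi_k\to0 .$$

We need small substitutes for the suspensions of $\Gamma_k$. Form $\Gamma_k^j$ from $E$ by adding one $(k+j)$-simplex for each nondegenerate $k$-simplex $\sigma$. The new simplex has the same faces as the degenerate simplex $s_0^j\sigma$, and retracts to it. Thus $\Gamma_k^0=\Gamma_k$, and $h_*(\Gamma^j_k)$ is $\Lambda_k$ in degree $k+j$.

The suspension $S^1\wedge\Gamma_k^j$ is obtained from $E$ by attaching a prism $\Delta^1\times\Delta^{k+j}$ along its boundary, for each $\sigma$. One top simplex of this prism projects to $\Delta^{k+j}$ by the zeroth degeneracy. Send it to the new simplex of $\Gamma_k^{j+1}$ belonging to $\sigma$, and send all other nondegenerate simplices to their retractions in $E$. This respects faces, and defines a retractive map
$$S^1\wedge\Gamma^j_k\longrightarrow\Gamma_k^{j+1}.\tag{2}$$
It is an isomorphism on $h_*$, because the chosen simplex has coefficient $\pm1$ in the fundamental chain of the prism.

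*Step 3: the swindle over the $k$-simplices.* From now on we work over $L\times E$. For fixed $k$, let $\Theta_k$ be the telescope of the zigzag whose $j$-th segment, for $j\ge0$, is
$$J_j\wedge\Gamma_k^j\ \xleftarrow{\,g_j\wedge1\,}\ \Sigma_0\wedge S^1\wedge\Gamma_k^j\ \longrightarrow\ J_{j+1}\wedge\Gamma_k^{j+1}.$$
The right arrow is the smash product of the inclusion $\Sigma_0\subseteq J_{j+1}$ with (2).

In degree $n+k+j+1$ the two arrows induce the bijection (1) for $e_{j+1}$, tensored with $\Lambda_k$, up to sign. By Lemma 1.3.1, $h_*(\Theta_k)$ is $Q'\otimes\Lambda_k$ in degree $n+k$. The inclusion $\Sigma\wedge\Gamma_k\subseteq J_0\wedge\Gamma_k\subseteq\Theta_k$ induces the projection.

*Step 4: joining the degrees.* Put
$$T_k=(\Sigma\wedge Y_k)\cup_{\Sigma\wedge\Gamma_k}\Theta_k,\qquad D_k=(\Sigma_0\wedge Y_k)\cup_{\Sigma_0\wedge\Gamma_k}(\Sigma_0\wedge\Delta^1\wedge\Gamma_k).$$
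By Mayer–Vietoris, $h_*(T_k)$ consists of the cokernel and kernel of
$$V\otimes\Lambda_k\longrightarrow(V\otimes\Pi_k)\oplus(Q'\otimes\Lambda_k).$$
Hence
$$h_{n+k}(T_k)=Q'\otimes\Pi_k,\qquad h_{n+k+1}(T_k)=Q\otimes\Pi_{k+1}.$$
In the same way, $h_*(D_k)$ is $V\otimes\Pi_{k+1}$ in degree $n+k+1$.

The map $e_0$ and the canonical map from the cone $\Sigma_0\wedge\Delta^1$ to $J_0$ define a map $D_k\to T_k$, which induces $e_0\otimes1$. Collapsing the second part of $D_k$ defines a map $D_k\to\Sigma_0\wedge Y_{k+1}\subseteq T_{k+1}$, which induces the projection onto $Q'\otimes\Pi_{k+1}$ up to sign.

Let $T$ be the telescope of this zigzag. By (1) and Lemma 1.3.1, $h_*(T)$ is $Q'$ in degree $n$. The inclusion $\Sigma_0\times E=\Sigma_0\wedge Y_0\subseteq T$ induces the projection $V\to Q'$.

*Step 5: conclusion.* Let $X$ be the ordinary double mapping cylinder of
$$F\times E\longleftarrow\Sigma_0\times E\longrightarrow T .$$
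The reduced homology of the middle term is that of $L$, in degree 2, together with $Q\oplus Q'$ in degree $n$. It maps bijectively to the sum of the reduced homologies of the two ends. So $X$ is $R$-acyclic. All three terms map equivariantly to $F\times E$, on which $G$ acts freely. So $G$ acts freely on $X$.

It remains to count the simplices of $T$. It is assembled from smash products of the $Y_k$ and $\Gamma_k^j$ with members of a fixed finite list of finite simplicial sets. Each $Y_k$ and each $\Gamma_k^j$ is used a bounded number of times, and the finite factors contribute only a polynomial in $m$.

Now $\|Y_k\|_m\le\lambda^{m+1}$, and $\|Y_k\|_m=0$ for $k>m$. Also $f_k(E)\le\lambda(\lambda-1)^{k+j}$, so
$$\sum_{j,k}\|\Gamma_k^j\|_m=\sum_{j,k}f_k(E)\binom m{k+j}\le\lambda(m+1)\sum_i\binom mi(\lambda-1)^i=(m+1)\lambda^{m+1}.$$
Thus $T$, and therefore $X$, has growth $\le\lambda$. $\square$

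### 2.3. Construction of $X_G$.

Write $|G|_p$ for the order of a Sylow $p$-subgroup.

**Lemma 2.3.1** *For $R=\mathbb Z_{(p)}$, there is an $R$-acyclic free $G$-simplicial set of growth $\le\max(2,|G|_p)$. For $R=\mathbb Z[1/|G|]$, there is one of growth $\le2$.*

**Proof.** For the first statement we use induction on $|G|$. Let $P$ be the largest normal $p$-subgroup of $G$.

*Suppose $P$ is a Sylow subgroup.* By Schur–Zassenhaus it has a complement $H$. Apply Proposition 2.2.1 with $W=G/P$, $\Omega=G/H$, and $F$ the 3-skeleton of $EW$. The module $H_3(F;R)$ is projective, because it is $R$-free and $|W|$ is invertible in $R$. The same argument, with $W=G$ and $\Omega$ a point, proves the second statement of the lemma.

*Suppose $P\neq1$ is not a Sylow subgroup.* By induction there is an $R$-acyclic free $G/P$-simplicial set $X'$ of growth $\le|G/P|_p$. The map $EG\to E(G/P)$ is a trivial Kan fibration, and is $|P|^{m+1}$-to-one in degree $m$. So $X'\times_{E(G/P)}EG$ has the required properties.

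*Suppose $P=1$ and $p$ divides $|G|$.* Let $\mathcal P$ be Brown's poset of nontrivial $p$-subgroups. Let $\mathcal C$ be a skeleton of the category with the same objects, in which the arrows $H\to H'$ are the $g\in G$ with $gHg^{-1}\subseteq H'$. Its automorphism groups are normalizers, and these are proper subgroups of $G$.

Form $S(\mathcal C,X)$ from the $R$-acyclic blocks supplied by induction. Let $F_0$ be its principal $G$-covering defined by the functor $\mathcal C\to G$. The corresponding covering of $N\mathcal C$ maps to $N\mathcal P$ by an equivariant weak equivalence. So by Lemma 2.1.1, $F_0$ has growth $\le|G|_p$, and there is an equivariant $R$-homology equivalence $F_0\to N\mathcal P$.

Choose $n>\max(2,\dim N\mathcal P)$. Attach finitely many free orbits of triangulated cells of dimension $\le n$ to $F_0$, so as to obtain an $(n-1)$-connected $F$. This is possible since $F_0$ is of finite type. Then $H_i(F;R)=0$ for $i>n$. The module $Q=H_n(F;R)$ embeds in the free module on the attached $n$-cells, so it is $R$-free.

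To see that $Q$ is projective, we use an argument of Brown and Quillen [Br, Qu]. Let $P_0$ be a Sylow $p$-subgroup. For $1\ne H\le P_0$, the fixed poset $\mathcal P^H$ is contractible, by $K\le KH\ge H$. Intersections of such fixed posets are of the same form, so the union of their nerves is contractible. Outside this union, $P_0$ acts freely.

Hence the reduced chain complex of $N\mathcal P$ is quasi-isomorphic to a bounded complex of free $RP_0$-modules. The same then holds for $F_0$ and for $F$. So $Q$ has finite projective dimension over $RP_0$, and being $R$-free it is projective over $RP_0$. It is projective over $RG$ because $[G:P_0]$ is invertible in $R$. Now apply Proposition 2.2.1 with $W=G$ and $\Omega$ a point. $\square$

**Proof of Proposition 2.1.2.** Let $X_G$ be the join of the simplicial sets of Lemma 2.3.1, one for each prime dividing $|G|$ and one for $\mathbb Z[1/|G|]$. It is free and has growth $\le q$. For every prime $p$ some factor is $\mathbb Z_{(p)}$-acyclic, so $X_G$ is acyclic. As a join of at least two connected spaces, it is simply connected. Hence it is contractible. $\square$

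## 3. Examples.

### 3.1. The teardrop orbifold.

The teardrop is the 2-sphere with one cone point of order $n$. In the triangulation of [MP, Section 3], three triangles meet at the cone point. The model given there thus has at least $3(3n-1)^k$ nondegenerate $k$-simplices.

The classifying space is $BC_n$ with a disk attached along a generator. So collapsing the corresponding edge of $NC_n$ gives a model with $f_k=(n-1)^k$ for $k\ge2$. By Theorem 2.1.3, this model is optimal up to a constant factor when $n$ is a prime power, and exponentially too large otherwise. For $n=30$, the bases of the exponential are $89$ for the model of [MP], $29$ for the bar construction, and $4$ for an optimal model.

This classifying space is simply connected, and has a CW structure with at most one cell in each dimension. The lower bound therefore cannot be read off from the fundamental group or the Betti numbers.

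### 3.2. The polynomial factor.

Let $\mathcal M=T^d\times(S^1/C_2)$, where $d\ge1$ and $C_2$ acts by a reflection. Here $q=2$. The proof below varies the cocycles in a cup product at random, as is done in [AK].

**Proposition 3.2.1** *$B\mathcal M$ has a model with $f_k=O(k^d)$. Every model has $f_k\ge ck^d$ for $k\ge d$, with $c>0$.*

**Proof.** The model $(S^1)^d\times(NC_2\vee NC_2)$ has $f_k\le2^{d+1}(k+1)^d$.

In any model, let $t_1,\dots,t_d,x$ be normalized mod 2 cocycles representing the degree one generators of $T^d$ and of the first $\mathbb RP^\infty$. Let $\zeta$ be a cycle representing $[T^d]\times[\mathbb RP^{k-d}]$. Choose disjoint sets $B_1,\dots,B_d\subseteq\{1,\dots,k\}$ of size $m=\lfloor k/d\rfloor$. For $\alpha\in\mathbb F_2^{dm}$, put $\ell_i=x+\alpha_it_j$ if $i\in B_j$, and $\ell_i=x$ for the remaining $i$. Then
$$\langle\ell_1\cup\dots\cup\ell_k,\zeta\rangle=\prod_{j=1}^d\sum_{i\in B_j}\alpha_i .$$
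As a function of $\alpha$, each simplex of $\zeta$ contributes either zero or the indicator function of a subcube of $\mathbb F_2^{dm}$.

Choose at random a $d$-dimensional face of the cube with one direction in each $B_j$. The right side sums to $1$ over this face, so one of the subcubes meets it in an odd number of points. For a subcube with $r$ fixed coordinates, this requires that the $d$ directions be among them and that the other $r-d$ values agree. The probability is at most $(r/m)^d2^{d-r}$. Hence $1\le f_k\,m^{-d}\max_r r^d2^{d-r}$. $\square$

## 4. The lower bound.

### 4.1. Alphabets.

Write $X^\wedge_p$ for the Bousfield–Kan completion [BK]. A class in $H^d(X;\mathbb F_p^b)$ extends naturally to $X^\wedge_p$, because $K(\mathbb F_p^b,d)$ is $p$-complete. We prove the following general statement.

**Theorem 4.1.1** *Let $X$ be a simplicial set of finite type, let $u\in H^d(X;\mathbb F_p^b)$ with $d\geq 1$, and let $P$ be a $p$-group of order $q\ge2$. Suppose there is a map $\phi\colon BP\to X^\wedge_p$ such that $\phi^*u$ is nonzero on every subgroup of order $p$. Then $f_k(X)\ge c(q-1)^k$ for some $c>0$ and all large $k$.*

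By an *alphabet* in $X$ we mean $q$ distinct simplices $a_1,\dots,a_q\in X_m$, for some $m\ge0$, with the following property. For every word $w\in\{1,\dots,q\}^k$ there is a simplex $x_w\in X_{k+m-1}$ such that, for each $i\le k$, the face spanned by its $i$-th vertex and its last $m$ vertices is $a_{w_i}$.

**Lemma 4.1.2** *If $X$ has an alphabet, then $f_k(X)\ge c(q-1)^k$ for some $c>0$ and all large $k$.*

**Proof.** Take an alphabet with $m$ minimal. If $m\ge1$, all the $a_l$ have the same face $d_0$, so at most one of them lies in the image of $s_0$. We may assume that $a_q$ does not.

Consider words $w$ which end in $1,2,\dots,q$ and have no two equal adjacent letters. We claim that $x_w$ is nondegenerate. A degeneracy could occur at a pair of adjacent vertices in three ways.

- If both vertices are among the first $k$, then two adjacent letters of $w$ agree.
- If they are the $k$-th vertex and the next, then $a_q$ lies in the image of $s_0$.
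- If both are among the last $m$, then all the $a_l$ are degenerate at the same place. Deleting one of the two vertices gives an alphabet with smaller $m$.

Each case is excluded. Distinct words give distinct simplices, so $f_{k+m-1}(X)\ge(q-1)^{k-q}$ for $k\ge q$. $\square$

In Sections 4.2 and 4.3 we assume that $X$ has no alphabet. We will deduce that $u$ is killed, locally, by coverings of degree less than $q$.

### 4.2. Distances between vertices.

Choose an ordered simplicial complex $K$ with a weak equivalence $K\to X$ of simplicial sets. One can take the second barycentric subdivision of the $\Delta$-complex having a cell for every simplex of $X$, with the last vertex map.

Pull back to $K$ a normalized cocycle representing $u$. Regard it as an alternating function $z$ on $(d+1)$-tuples of vertices, equal to zero on tuples which do not span a $d$-simplex.

Let $y$ be a point of $K$. Divide $[0,1)$ into consecutive intervals whose lengths are the barycentric coordinates of $y$, in the order of the vertices. This gives a monotone step function from $[0,1)$ to the vertices of the carrier of $y$. For an interval $I$, let $\mu_{y,I}$ be the image of the uniform probability measure on $I$. It is continuous in $y$ for the norm $\|\mu\|=\sup_B|\mu(B)|$.

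Put $\nu_y=\mu_{y,[1/2,1)}$, and define a pseudometric on the vertices of $K$ by
$$\rho_y(s,s')=\nu_y^{\,d}\{\mathbf t\mid z(s,\mathbf t)\ne z(s',\mathbf t)\},$$
where $\mathbf t$ ranges over $d$-tuples of vertices. Note that
$$|\rho_y-\rho_{y'}|\le d\,\|\nu_y-\nu_{y'}\|.\tag{3}$$

**Lemma 4.2.1** *For every $\varepsilon>0$ there is an $N$ with the following property. Divide $[0,1/2)$ into $N$ equal intervals. For each $y$, one of these intervals $I$ is such that the support of $\mu_{y,I}$ contains no $q$ points at mutual $\rho_y$-distances $>\varepsilon$.*

**Proof.** Choose $h$ with $q^2(1-\varepsilon)^h\le1/2$, assuming $\varepsilon<1$, and put $m=dh$. Suppose the assertion fails for $N$ and $y$. Choose $q$ such points for each interval.

Draw $h$ independent $d$-tuples from $\nu_y^{\,d}$. For a given interval, with probability at least $1/2$, every pair $s,s'$ of its chosen points satisfies $z(s,\mathbf t)\ne z(s',\mathbf t)$ for one of the tuples $\mathbf t$. Fix an outcome for which this holds for at least $N/2$ intervals. Arrange the drawn vertices as $t_1\le\dots\le t_m$.

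For a chosen point $s$, the sequence $(s,t_1,\dots,t_m)$ is weakly increasing, so it has an image $a(s)\in X_m$. This image determines $z(s,\mathbf t)$ for each drawn tuple. Each of the successful intervals therefore yields $q$ distinct elements of $X_m$. The same $q$ elements arise from at least $N/(2(\#X_m)^q)$ intervals.

Let $w$ be a word of at most that length. Pick the appropriate points from successive such intervals, and append $t_1,\dots,t_m$. The image of this sequence in $X$ is a simplex $x_w$ as in the definition of an alphabet.

If the assertion failed for every $N$, then by finiteness of $X_m$ one set of $q$ elements would serve for words of all lengths. It would be an alphabet. $\square$

The next lemma adapts the inductive filling argument in Gromov's proof of the topological overlap theorem [Gr].

**Lemma 4.2.2** *There is a $\delta>0$, depending only on $d$, with the following property. Let $L$ be a simplicial complex. For each vertex $v$ of $L$, let a vertex $s(v)$ of $K$ and a probability measure $\nu_v$ on the vertices of $K$ be given. Suppose that:*

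1. *for each simplex $\sigma$ of $L$, the points $s(v)$ and the supports of $\nu_v$, for $v\in\sigma$, lie in one simplex of $K$;*
2. *whenever $v,w$ are adjacent, $\|\nu_v-\nu_w\|\le\delta$ and $\nu_v^{\,d}\{\mathbf t\mid z(s(v),\mathbf t)\ne z(s(w),\mathbf t)\}\le\delta$.*

*Then the simplicial map $s\colon L\to K$ satisfies $s^*u=0$.*

**Proof.** Put $\delta_0=\delta$ and $\delta_i=(i+1)!\,(\delta_{i-1}+d\delta)$. Take $\delta$ so small that $\delta_d<1$. For each simplex $\sigma$, let $\nu_\sigma$ be the measure of one of its vertices.

We will extend $s$ to the vertices of the barycentric subdivision, choosing $s(\sigma)$ in the support of $\nu_\sigma$ when $\dim\sigma\ge1$. By hypothesis (1), any such extension is simplicial and homotopic to $s$.

Consider a flag $\sigma_1\subset\dots\subset\sigma_i$ with $\dim\sigma_l=l$, $\sigma_1=\{v,w\}$ and $i\le d$. Let $\beta$ be the probability that $z(s(v),\mathbf t)\ne z(s(w),\mathbf t)$, where
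$$\mathbf t=(s(\sigma_1),\dots,s(\sigma_i),t_{i+1},\dots,t_d)$$
and the $t_l$ are independent with law $\nu_{\sigma_i}$. We arrange, by induction on $i$, that $\beta\le\delta_i$ for all such flags.

Given an $i$-simplex $\sigma$, draw $s(\sigma)$ from $\nu_\sigma$. For each flag ending in $\sigma$, the expected value of $\beta$ is at most $\delta_{i-1}+d\delta$. For $i=1$ this follows from hypothesis (2). For $i>1$ it follows from the induction hypothesis and $\|\nu_{\sigma_i}-\nu_{\sigma_{i-1}}\|\le\delta$. There are at most $(i+1)!$ such flags, so some choice of $s(\sigma)$ makes the sum of their $\beta$'s at most $\delta_i$. Above dimension $d$, choose arbitrarily.

For $i=d$, the number $\beta$ is $0$ or $1$, hence $0$. The subdivision of a $d$-simplex is a signed sum of flags $\sigma_0\subset\dots\subset\sigma_d$. Two flags which differ only in $\sigma_0$ have opposite signs, and we have just shown that $z$ takes the same value on their images. So the resulting cocycle on $L$, which represents $s^*u$, is zero. $\square$

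### 4.3. Coverings.

**Proposition 4.3.1** *$K$ has a finite cover by open sets $U$, each of which has a covering space of constant degree between $1$ and $q-1$ on which $u$ vanishes.*

**Proof.** Put
$$\varepsilon=10^{-q}\delta,\qquad \gamma=(q+1)^{-2},\qquad \eta=\min(\gamma,\varepsilon/d),$$
and take $N$ from Lemma 4.2.1. Choose a subdivision $K'$ of $K$ such that $\nu_y$ and the $N$ measures $\mu_{y,I}$ vary by at most $\eta$ on each simplex. This is possible because any open cover of a simplicial complex is refined by the closed simplices of a subdivision [Mu, §16].

Let $y$ be a vertex of $K'$. Choose $I$ as in Lemma 4.2.1. The support of $\mu_{y,I}$ is covered by fewer than $q$ closed $\rho_y$-balls of radius $r=\varepsilon$, centred in the support. As long as two centres are within $9r$ of each other, discard one and multiply $r$ by $10$. This ends with $r\le10^{q-2}\varepsilon$. The support is then partitioned into fewer than $q$ *clusters*, of diameter $\le2r$ and at mutual distances $>7r$.

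Choose $l\in\{1,\dots,q\}$ such that no cluster has $\mu_{y,I}$-mass in $(l\gamma,(l+1)\gamma]$. Call a cluster *heavy* if its mass exceeds $(l+1)\gamma$. Some cluster has mass at least $1/(q-1)$, and is therefore heavy.

Colour $y$ by $I$, $r$, $l$ and the number of heavy clusters. There are finitely many colours. Fix one, and let $L$ be the full subcomplex of $K'$ on the vertices of that colour.

Let $y,y'$ be adjacent in $L$. By (3), $|\rho_y-\rho_{y'}|\le r$. If $Z$ is a heavy cluster of $y$, then its intersection with the support of $\mu_{y',I}$ has $\mu_{y',I}$-mass $>l\gamma$ and $\rho_{y'}$-diameter $\le3r$. So $Z$ meets exactly one cluster of $y'$, and that cluster is heavy. By symmetry, "meeting" is a bijection between the heavy clusters of $y$ and those of $y'$.

Composing these bijections around a triangle takes $Z$ to a cluster of $y$ within distance $6r$ of $Z$, hence to $Z$ itself. The pairs $(y,Z)$ with $Z$ heavy are therefore the vertices of a covering $\tilde L\to L$, of constant degree between $1$ and $q-1$.

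Choose $s(y,Z)\in Z$, and give the vertex $(y,Z)$ the measure $\nu_y$. Adjacent vertices have images at distance at most $5r\le\delta$, so Lemma 4.2.2 gives $s^*u=0$. The map $s$ is linearly homotopic to the projection $\tilde L\to L\subseteq K$. Thus $u$ vanishes on $\tilde L$.

Finally, let $U$ be the union of the open stars in $K'$ of the vertices of $L$. It deformation retracts onto $L$, so the covering extends over $U$. As the colour varies, these sets cover $K$. $\square$

We next use a theorem of Leary and Nucinkis ([LN, Proposition 3.1]; see also [HY, Theorem 2.1]): *every finite group acts on a finite-dimensional contractible complex with stabilizers of prime power order.*

**Corollary 4.3.2** *$K$ has a finite open cover $\{U_i\}$ with the following property. For each $i$ there are a finite $p$-group $H_i$, a principal $H_i$-bundle on $U_i$, and an $H_i$-set $\Omega_i$ with $1\le\#\Omega_i<q$, such that $u$ vanishes on the associated covering with fibre $\Omega_i$.*

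**Proof.** Take a covering $\tilde U\to U$ of degree $n$ from Proposition 4.3.1. Let $\Xi$ be a complex as in the quoted theorem for the symmetric group $\mathfrak S_n$. We may assume it is simplicial.

Group the open stars of the vertices of its barycentric subdivision by the dimension of the corresponding simplex and the conjugacy class of the stabilizer. This covers $\Xi$ by finitely many invariant open sets, each mapping equivariantly to an orbit $\mathfrak S_n/H$ with $H$ of prime power order.

Since $\Xi$ is contractible, the principal bundle of $\tilde U$ maps equivariantly to $\Xi$. So $U$ has a finite open cover on each member of which the structure group reduces to such an $H$. If $H$ is a $p$-group, we are done on that member. Otherwise, an orbit of $H$ in the fibre gives a covering of degree prime to $p$ on which $u$ vanishes. By transfer, $u$ then vanishes on the member itself, and we use the trivial covering. $\square$

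### 4.4. Proof of Theorems 4.1.1 and 2.1.3.

Call a space *$p$-finite* if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite $p$-groups. We need the following case of a result of Broto, Levi and Oliver [BLO, Proposition 4.2], which rests on Lannes' work on the Sullivan conjecture [La].

*For a finite $p$-group $P$ and a diagram of $p$-finite spaces $Y_\sigma$ over a finite poset, the natural map*
$$\big(\operatorname{hocolim}\mathrm{Map}(BP,Y_\sigma)\big)^\wedge_p\longrightarrow\mathrm{Map}\big(BP,(\operatorname{hocolim}Y_\sigma)^\wedge_p\big)\tag{4}$$
*is a homotopy equivalence.*

The result in [BLO] has two hypotheses. Higher limits over the indexing category must vanish above a fixed degree, which holds for a finite poset. The spaces $\mathrm{Map}(BP',Y_\sigma)$, for $P'\le P$, must be $p$-complete with finite mod $p$ homology in each degree. This holds because they are again $p$-finite.

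**Proof of Theorem 4.1.1.** By Lemma 4.1.2 it suffices to show that $X$ has an alphabet. Suppose it has none, and take the cover of Corollary 4.3.2. Represent $u$ by a map $K\to\mathbb K=K(\mathbb F_p^b,d)$.

Let $\mathbb P_i$ be the space of $\Omega_i$-indexed families of paths in $\mathbb K$ which start at the base point and have a common end point. Put $Y_i=EH_i\times_{H_i}\mathbb P_i$, and map it to $\mathbb K$ by the end point. A map to $\mathbb K$ lifts to $Y_i$ exactly when it becomes null-homotopic on the $\Omega_i$-covering associated to some principal $H_i$-bundle. In particular, $U_i\to\mathbb K$ lifts to $Y_i$.

For a nonempty set $\sigma$ of indices, let $U_\sigma=\bigcap_{i\in\sigma}U_i$, and let $Y_\sigma$ be the fibre product over $\mathbb K$ of the $Y_i$ with $i\in\sigma$. The space $Y_\sigma$ fibres over $\mathbb K\times\prod_{i\in\sigma} BH_i$, with fibre a finite power of the loop space of $\mathbb K$. So it is $p$-finite. The lifts factor $u$ as
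$$X\simeq K\simeq\operatorname{hocolim}U_\sigma\longrightarrow\operatorname{hocolim}Y_\sigma\longrightarrow\mathbb K .$$

Complete at $p$ and compose with $\phi$. Since (4) is surjective on components, the resulting map $BP\to(\operatorname{hocolim}Y_\sigma)^\wedge_p$ factors up to homotopy through some $Y_\sigma$. Hence $\phi^*u$ lifts to some $Y_i$.

Thus $\phi^*u$ vanishes on a nonempty covering of $BP$ of degree less than $q=|P|$. A component of this covering is $BP'$ for a subgroup $P'\ne1$. So $\phi^*u$ vanishes on a subgroup of order $p$, contrary to the hypothesis. $\square$

**Proof of Theorem 2.1.3(2).** Let $P$ be a subgroup of order $q$ in an isotropy group, and let $BP\to B\mathcal M$ be the corresponding map. Put $n=\dim\mathcal M$. The complexified tangent bundle of $\mathcal M$ defines a vector bundle on $B\mathcal M$, whose restriction to $BP$ comes from a faithful representation.

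On a subgroup of order $p$, its total Chern class mod $p$ is $\prod_i(1+\alpha_i\xi)$. Here $\xi$ is a non-nilpotent class of degree 2, and the $\alpha_i\in\mathbb F_p$ are not all zero. So some $c_j$ with $1\le j\le n$ is non-nilpotent on this subgroup. Consequently
$$u=\big(c_j^{\,n!/j}\big)_{1\le j\le n}\in H^{2\cdot n!}(B\mathcal M;\mathbb F_p^n)$$
is nonzero on every subgroup of $P$ of order $p$.

The given zigzag transports $u$ to $X$, and induces a homotopy equivalence $(B\mathcal M)^\wedge_p\simeq X^\wedge_p$. Theorem 4.1.1 now applies. $\square$

**4.4.1. Remarks.**

(i) The same argument applies to $BG$ for a finite group $G\ne1$, using the regular representation. Together with Proposition 2.1.2, it shows that the least growth of a model of $BG$ is the order of the largest Sylow subgroup. For a $p$-group, the bar construction is optimal up to a constant factor.

(ii) Finiteness of the isotropy is essential. Apply Theorem 4.1.1 to $C_p\subset S^1$ for every prime $p$. It follows that every model of $BS^1=\mathbb CP^\infty$, such as that of [Mn], satisfies $f_k^{1/k}\to\infty$.
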